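\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\Riem{{\mathcal R}\mathrm{iem}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}

\begin{document}
\title{Metrics of positive scalar curvature and circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space of positive scalar curvature metrics on a closed simply connected non-spin manifold of dimension at least five would be path connected if all such metrics were concordant and concordance implied isotopy. We prove both assertions for a large class of metrics with continuous symmetry. Two metrics with a common Killing field are always isotopic. In dimensions at least six, all metrics admitting an isometric circle action which preserves a stable complex structure lie in one path component, even when the actions are unrelated.
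\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
For a closed manifold $M$, write $\Riem^+(M)$ for the space of Riemannian metrics of positive scalar curvature ({\em psc-metrics}) on $M$. Gromov and Lawson \cite{GL} proved that this space is non-empty whenever $M$ is simply connected, not spin, and of dimension at least five. To our knowledge, its set of path components has not been determined for any such $M$.

Two psc-metrics are {\em isotopic} if a path in $\Riem^+(M)$ joins them. They are {\em concordant} if they extend to a psc-metric on $M\times I$ which is a product near the ends. Isotopy implies concordance, and Walsh \cite{W} divides the study of path components into two questions.

(i) Does index theory distinguish all concordance classes?

(ii) Does concordance imply isotopy?

\noindent For a simply connected non-spin manifold there is no index invariant, so positive answers to both would make $\Riem^+(M)$ path connected. Ruberman \cite{Ru} showed that (ii) fails in dimension four. Botvinnik \cite{Bo} announced a positive answer for simply connected manifolds of higher dimension, but the later literature treats the statement as a conjecture \cite{ERW,He}. The established positive results concern surgery. Walsh \cite{W} proved (ii) for concordances built by the Gromov-Lawson construction on simply connected manifolds. Frenck \cite{Fr} showed that the effect of a sequence of surgeries depends only on the bordism class of its trace.

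These results compare a metric with its own descendants under surgery. They do not compare two metrics which are given independently, such as two K\"ahler metrics for different complex structures. Many psc-metrics found in geometry have a continuous symmetry, and we use that symmetry to compare them.

Suppose that a circle action on $M$ has a fixed component of codimension two. Wiemeler \cite{Wi1} proved that an invariant psc-metric then exists, and B\"ar and Hanke \cite{BH} proved that the space of such metrics is contractible. Their theorem concerns a single action and needs the fixed component. The next example shows that, without it, symmetry alone does not determine the isotopy class.

\begin{Example}\label{even}
Let the circle act on $P=S^3\times S^5$ by the Hopf action on the first factor, with quotient $B=S^2\times S^5$. Let $\Sigma$ be a closed $2$-connected spin $8$-manifold with $\hat A(\Sigma)=1$, and put $W=(B\times I)\#\Sigma$. Each end of $W$ includes by a $2$-connected map. Hence $W$ carries a psc-metric which is a product near the boundary \cite[Theorem 1.2]{W}. Extend the Hopf bundle over $W$, trivially over $\Sigma$. A connection metric with short fibres has positive scalar curvature, and its ends are invariant psc-metrics $g_0,g_1$ on $P$.

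If $g_0$ and $g_1$ were concordant, we could close up to obtain a psc-metric on the circle bundle over $(B\times S^1)\#\Sigma$. With the spin structure induced from the base, this manifold is bordant to $(P\times S^1)\sqcup(S^1\times\Sigma)$, where the last circle has the non-bounding structure. Its $\alpha$-invariant is therefore non-zero in $KO_9=\Z/2$, contradicting \cite{Hi}. So $g_0$ and $g_1$ are not concordant.
\end{Example}

\subsection{Main results}
Consider an effective circle action on a connected manifold. The orbit of a tangent frame at a point of a free orbit is a loop in the frame bundle. We say the action is of {\em bounding type} if this loop is freely homotopic to a generator of the fundamental group of a fibre. On a simply connected spin manifold, this means that the action does not lift to the spin structure. On a simply connected non-spin manifold, every action is of bounding type. The action in Example \ref{even} is not.

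\begin{Theorem}\label{one}
Let $M$ be a closed connected manifold of dimension $n\geq5$, with an effective circle action of bounding type. Then any two invariant psc-metrics on $M$ are isotopic.
\end{Theorem}

\begin{Corollary}\label{killing}
On a closed simply connected non-spin manifold of dimension at least five, two psc-metrics with a common non-zero Killing field are isotopic.
\end{Corollary}

Our main result compares different actions. Call a circle action on $X$ {\em unitary} if $TX\oplus\R^k$ has an invariant complex structure for some $k$, where the action on $\R^k$ is trivial. Holomorphic and symplectic actions are unitary.

\begin{Theorem}\label{two}
Let $M$ be a closed simply connected non-spin manifold of dimension $n\geq6$. Let $g_0$ and $g_1$ be psc-metrics on $M$, each of which is invariant under some non-trivial unitary circle action. Then $g_0$ and $g_1$ are isotopic.
\end{Theorem}

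No relation is assumed between the two actions or between the two stable complex structures. Nor is a concordance assumed. Thus the theorem answers both (i) and (ii) for these metrics.

\begin{Corollary}\label{kahler}
Let $M$ be as in Theorem \ref{two}. All K\"ahler psc-metrics on $M$ with infinite isometry group are isotopic, whatever their complex structures. All Sasakian psc-metrics on $M$ are isotopic.
\end{Corollary}

The same path component contains every metric obtained by surgery from a metric with unitary symmetry. In the next statement, $\bar g(g,f)$ is the Gromov-Lawson cobordism of \cite{W}, recalled in section \ref{prelim}.

\begin{Theorem}\label{canonical}
Let $M$ be as in Theorem \ref{two}, and suppose that $M$ is oriented bordant to a stably complex manifold. Then $\Riem^+(M)$ has a path component $\mathcal C(M)$, preserved by every diffeomorphism of $M$, with the following property. Let $X$ be a closed manifold with a unitary circle action which is non-trivial on each component, and let $g$ be an invariant psc-metric on $X$. Then
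$$\bar g(g,f)|_M\in\mathcal C(M)$$
for every oriented cobordism $W$ from $X$ to $M$ and every admissible Morse function $f$ on $W$.
\end{Theorem}

Section \ref{surgery} adapts the surgery technique to circle actions. Theorem \ref{one} then follows quickly from the theorems of B\"ar-Hanke and Walsh, in section \ref{single}. The proofs of Theorems \ref{two} and \ref{canonical} occupy sections \ref{component} to \ref{general}.

\subsection{The connection with complex cobordism and the remaining cases}
The proof of Theorem \ref{two} has a geometric half and an algebraic half. In the first, we show that the isotopy class of an invariant psc-metric depends only on a class in a quotient $A_n$ of the bordism group of circle actions. In the second, we show that the unitary part of $A_n$ injects into the oriented bordism group. This part is generated by $\C P^2$-bundles. Two ways of decomposing a $\C P^3$-bundle give a relation among the generators, and this relation is the cocycle identity which Lazard \cite{La} solved in his classification of formal group laws.

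Several ingredients have precedents. Surgery on a free orbit is used to create a fixed set of codimension two in \cite{Wi1}. Generators for bordism groups of circle actions are found in \cite{KY,Wi2}, by the methods of Conner and Floyd \cite{CF}, and section \ref{projective} is in that tradition. F\"uhring \cite{Fu} showed that $\C P^2$-bundles generate oriented bordism in positive degrees. Our presentation of a bordism ring by geometric relations is analogous to that of Levine and Pandharipande \cite{LP}.

We do not settle (i) or (ii) for arbitrary metrics, since the method needs a Killing field. For two unrelated actions which are not unitary, Proposition \ref{factor} reduces the conclusion of Theorem \ref{two} to the injectivity of $A_n\to\Omega_n^{SO}$. We have not proved this injectivity. Example \ref{even} shows that the non-spin hypothesis cannot be dropped from Corollary \ref{killing} or Theorem \ref{two}, as the action there is holomorphic for a Calabi-Eckmann structure.

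\section{Definitions and preliminary results}\label{prelim}

\subsection{Gromov-Lawson cobordisms}
A Morse function $f$ on a cobordism of dimension $n+1$ is {\em admissible} if its critical points have index at most $n-2$. Given a psc-metric $g$ on the incoming end, the construction of \cite{W} extends it to a psc-metric $\bar g(g,f)$ which is a product near the boundary. At each critical point, the metric on the level set changes by a Gromov-Lawson surgery of codimension at least three. A critical point of index $0$ adds a round sphere. We write $[g]$ for the isotopy class of $g$.

\begin{Theorem}[{\cite[Corollary 3.11 and Theorem 6.1]{W}, see also \cite{Ch}}]\label{walsh}
\

{\rm(a)} If $g'$ is obtained from $g$ by surgery on a given framed sphere of codimension at least three, then $[g']$ depends only on $[g]$.

{\rm(b)} Let $f$ be an admissible Morse function on $X\times I$ with exactly two critical points, of consecutive indices, whose trajectory spheres meet transversely in one point. Then $\bar g(g,f)|_{X\times\{1\}}$ is isotopic to $g$.
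\end{Theorem}

The following is the oriented case of the main construction of \cite[section 3]{Fr}.

\begin{Theorem}[Frenck]\label{frenck}
Let $M$ be a closed oriented simply connected non-spin manifold of dimension $n\geq6$. Each oriented cobordism $W$ from a closed manifold $X$ to $M$ determines a map
$$\S_W:\pi_0\Riem^+(X)\longrightarrow\pi_0\Riem^+(M).$$
It depends only on the oriented bordism class of $W$ relative to its boundary. If $f$ is an admissible Morse function on $W$, then $\S_W[g]=[\bar g(g,f)|_M]$.
\end{Theorem}

Every such $W$ is bordant, relative to its boundary, to a cobordism with an admissible Morse function \cite{GL}. So if $T$ is the trace of a surgery of codimension at least three taking $(X,g)$ to $(X',g')$, and $W$ runs from $X'$ to $M$, then
\begin{equation}\label{functor}
\S_{T\cup W}[g]=\S_W[g'].
\end{equation}
We write $\bar T$ for a cobordism $T$ read backwards. Both $T\cup\bar T$ and $\bar T\cup T$ are bordant to cylinders relative to their boundaries.

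\subsection{Circle manifolds and linear surgery}
A {\em circle manifold} is a compact manifold with a smooth $S^1$-action which is non-trivial on every component. The action need not be effective. The fixed set has codimension at least two, so every closed invariant hypersurface is again a circle manifold. An orbit is {\em principal} if its isotropy group is finite and acts trivially on the normal slice. Such orbits are dense. An {\em axis} is a fixed component of codimension two.

\begin{Theorem}[\cite{Wi1,BH}]\label{axis}
If every component of a closed circle manifold contains an axis, then the space of invariant psc-metrics is non-empty and contractible.
\end{Theorem}

Let $\chi^j$ denote $\C$ with the action of weight $j$. For an orthogonal representation $V$, let $D(V)$ and $S(V)$ be its unit disk and sphere.

\begin{Definition}
Let $V_-,V_+$ be orthogonal representations of $S^1$ with $\dim V_-+\dim V_+=n+1$. A {\em linear surgery} on an $n$-dimensional circle manifold replaces an equivariantly embedded $S(V_-)\times D(V_+)$ by $D(V_-)\times S(V_+)$.
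\end{Definition}

Forgetting the action, this is an ordinary surgery of codimension $\dim V_+$. Its reverse is a linear surgery with $V_-$ and $V_+$ exchanged.

A principal orbit has a neighbourhood $S(\chi^m)\times D^{n-1}$. We call the corresponding linear surgery {\em drilling} the orbit. It creates the axis $\{0\}\times S^{n-2}$. Up to equivariant diffeomorphism its trace does not depend on the neighbourhood, which we may take as thin as we please.

\section{Revisiting the Surgery Theorem in the presence of a circle action}\label{surgery}

\subsection{Invariant metrics and linear surgery}
That invariant psc-metrics survive equivariant surgery is due to B\'erard Bergery \cite{BB}; see also \cite{Ha}. We need to know that the resulting metric lies in the usual isotopy class.

\begin{Proposition}\label{invariant}
Let $g$ be an invariant psc-metric on a closed circle manifold $X$. For a linear surgery with $\dim V_+\geq3$, the metric $g'$ of Theorem \ref{walsh}{\rm(a)} may be chosen invariant.
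\end{Proposition}

\begin{proof}
If $V_-=0$ we add the round sphere $S(V_+)$. Otherwise we inspect the isotopy in the proof of \cite[Theorem 3.2]{W}, which makes $g$ standard near $S=S(V_-)\times\{0\}$. It starts from an orthonormal framing of the normal bundle of $S$. Take the framing obtained from the given embedding by polar decomposition, which is equivariant. The exponential map then gives an equivariant tubular neighbourhood, equivariantly isotopic to the given one.

The first stage replaces $g$ by the metric induced on a hypersurface of $X\times\R$. This hypersurface is defined in terms of the distance to $S$, so it is invariant. The second stage passes linearly to a submersion metric with torpedo fibres. It then deforms the base metric to a round one and the horizontal distribution to the product one, interpolating in the radial direction. All these data are invariant, because the action on $S(V_-)\times V_+$ is a product of orthogonal actions. Finally, the metric placed on $D(V_-)\times S(V_+)$ is the product of a torpedo metric and a round metric. It is invariant under $O(V_-)\times O(V_+)$.
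\end{proof}

\subsection{Trading equivariant handles for linear ones}

\begin{Lemma}\label{trade}
Let $U$ be an oriented circle manifold which is a cobordism from $X_0$ to $X_1$. Then $U$ is oriented bordant, relative to its boundary, to a union of traces of linear surgeries between circle manifolds.
\end{Lemma}

\begin{proof}
By equivariant Morse theory \cite{Was}, $U$ is built from $X_0\times I$ by attaching handles $S^1\times_H(D(V_-)\times D(V_+))$. There is one for each critical orbit of an invariant Morse function, and $V_\pm$ are representations of its isotropy group $H$. Handles with $H=S^1$ give linear surgeries. Let $m$ be the largest order of a finite $H$ which occurs. We will remove the handles with $H=\Z/m$, introducing only handles for which $H$ is $S^1$ or has order at most $m/2$. The lemma follows by induction.

Since $U$ is oriented and $S^1$ is connected, $H$ preserves the orientation of $V_-\oplus V_+$. We first arrange that it preserves the orientation of each summand. If it does not, then $V_-$ contains a line on which $H$ acts by the sign character. Write the function on the slice as $-y^2+q(z)$, where $y$ is the coordinate on that line and $q$ is a non-degenerate quadratic form. Add $\beta(z)\psi(y)$, where $\beta$ is an invariant cut-off function equal to $1$ near $0$. Choose $\psi$ even, small and of small support, so that the critical points of $\psi(y)-y^2$ are a non-degenerate minimum at $0$ and two non-degenerate maxima. No critical points appear where $\beta$ is non-constant. The sign line has moved from $V_-$ to $V_+$, at the cost of one new critical orbit with isotropy of order $m/2$.

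An orientation-preserving representation of $\Z/m$ extends to a representation of $S^1$ with weights of absolute value at most $m/2$. Extend $V_\pm$ in this way. The handle becomes $S(\chi^m)\times D(V_-)\times D(V_+)$, which is one face of the ball $D(\chi^m)\times D(V_-)\times D(V_+)$. Replace it by the union of the other two faces,
$$F_1=D(\chi^m)\times S(V_-)\times D(V_+),\qquad F_2=D(\chi^m)\times D(V_-)\times S(V_+).$$
The ball provides a bordism from $U$ to the new cobordism, relative to the boundary.

Here $F_1$ is attached along $S(\chi^m)\times S(V_-)\times D(V_+)$, and then $F_2$ is attached along $D(\chi^m)\times S(V_-)\times S(V_+)$. Thus $F_1$ is the product of $S(V_-)$ with a linear handle, and $F_2$ is the product of $S(V_+)$ with a linear handle. Equivariant handle decompositions of these two spheres give equivariant handle decompositions of $F_1$ and $F_2$. Every isotropy group in the spheres is $S^1$ or has order at most $m/2$, as required. The factor $D(\chi^m)$ ensures that the new cobordism is still a circle manifold, and hence so are its regular levels.
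\end{proof}

\section{Symmetry implies isotopy in the case of a single action}\label{single}

\noindent{\bf Theorem \ref{one}.} {\em Let $M$ be a closed connected manifold of dimension $n\geq5$, with an effective circle action of bounding type. Then any two invariant psc-metrics on $M$ are isotopic.}

\begin{proof}
Let $M'$ be the result of drilling a free orbit. The framed orbit determines the loop in the frame bundle used to define bounding type. The unit circle in a chart $\R^2\times\R^{n-2}$, framed by the radial vector and the standard basis of $\R^{n-2}$, determines a generator of the fundamental group of a fibre. In dimension $n\geq5$, framed circles are isotopic when these loops are freely homotopic. So, up to a reflection of the framing, drilling is surgery on the standard framed circle.

This surgery is cancelled by a surgery on a $2$-sphere in $M'$ which meets the belt sphere transversely in one point. Hence $M\times I$ has a Morse function $f$ as in Theorem \ref{walsh}(b), with critical points of indices $2$ and $3$, whose first surgery is the drilling. It is admissible because $n\geq5$.

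Let $g_0,g_1$ be invariant psc-metrics on $M$. By Proposition \ref{invariant}, the first surgery turns them into invariant psc-metrics $g_0',g_1'$ on $M'$. As $M'$ is connected and has an axis, these are isotopic by Theorem \ref{axis}. The second surgery turns them into metrics $g_0'',g_1''$ on $M$, which are isotopic by Theorem \ref{walsh}(a). By Theorem \ref{walsh}(b), $g_i''$ is isotopic to $g_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{killing}]
The intersection of the two isometry groups is a compact Lie group of positive dimension, so it contains a circle. The oriented frame bundle of a simply connected non-spin manifold is simply connected. Hence the action of this circle is of bounding type.
\end{proof}

\begin{Remark}
The isotopy cannot in general be made equivariant. Let $X$ be one of the simply connected non-spin $4$-manifolds of \cite{Ru}, with non-isotopic psc-metrics $h_0,h_1$. Choose a primitive class $e\in H^2(X;\Z)$ which does not reduce to $w_2(X)$. The circle bundle with Euler class $e$ is simply connected and non-spin. So connection metrics over $h_0$ and $h_1$ with short fibres are isotopic. On the other hand, an invariant psc-metric on this bundle with orbit length $u$ and quotient metric $h$ gives the psc-metric $u^{2/3}h$ on $X$ \cite{BB}. An equivariant isotopy would therefore make $h_0$ and $h_1$ isotopic.
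\end{Remark}

\section{Constructing a path component from a circle manifold}\label{component}

In this section $M$ is as in Theorem \ref{frenck}, and all manifolds and cobordisms are oriented.

\subsection{The construction}
Let $X$ be a closed circle manifold and $W$ a cobordism from $X$ to $M$. No action on $W$ or $M$ is assumed. A {\em preparation} of $X$ is a pair $(X',g')$, where $X'$ is obtained by drilling finitely many principal orbits, possibly none, and $g'$ is an invariant psc-metric on $X'$. Preparations exist by Theorem \ref{axis}, since we may drill an orbit in every component. Let $T$ be the trace of the drilling, and put
$$\kappa(X,W)=\S_{\bar T\cup W}[g']\in\pi_0\Riem^+(M).$$

\begin{Lemma}
The class $\kappa(X,W)$ does not depend on the preparation.
\end{Lemma}

\begin{proof}
Drill further orbits in $X'$, and carry $g'$ along by Proposition \ref{invariant}. This gives a new preparation, which defines the same class by (\ref{functor}). If an orbit has been drilled in every component, then the class does not depend on the metric, by Theorem \ref{axis}.

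Now let two preparations drill the sets of orbits $O_1$ and $O_2$. Choose a third set $O_3$, disjoint from both and meeting every component. By these two observations, the sets $O_1$, $O_1\cup O_3$, $O_3$, $O_2\cup O_3$, $O_2$ all give the same class.
\end{proof}

In particular, if $X$ itself has an invariant psc-metric $g$, then
\begin{equation}\label{kappag}
\kappa(X,W)=\S_W[g].
\end{equation}

\subsection{Invariance under equivariant cobordism}
The next lemma needs no restriction on the indices of handles. This is because a surgery may be performed in whichever direction has large codimension, and $\kappa$ is already defined on both sides.

\begin{Lemma}\label{bordism}
Let $U$ be a circle manifold which is a cobordism from $X_0$ to $X_1$, and let $W$ be a cobordism from $X_1$ to $M$. Then $\kappa(X_0,U\cup W)=\kappa(X_1,W)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{trade} and Theorem \ref{frenck}, we may assume that $U$ is the trace of a linear surgery. Since $\dim V_-+\dim V_+=n+1\geq5$, one of $V_\pm$ has dimension at least three. The assertion for $(\bar U,U\cup W)$ is equivalent to that for $(U,W)$, so we may assume that $\dim V_+\geq3$.

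Every component of $X_0$ has points outside $S(V_-)\times D(V_+)$. Choose a preparation $(X_0',g_0')$ which drills only orbits outside this region. Performing the linear surgery on $X_0'$ gives the manifold $X_1'$ obtained from $X_1$ by drilling the same orbits. By Proposition \ref{invariant}, it takes $g_0'$ to an invariant psc-metric $g_1'$. So $(X_1',g_1')$ is a preparation of $X_1$. Surgeries in disjoint regions commute, and the result follows from (\ref{functor}).
\end{proof}

\begin{Lemma}
The class $\kappa(X,W)$ does not depend on $W$.
\end{Lemma}

\begin{proof}
Any other cobordism from $X$ to $M$ is bordant, relative to the boundary, to $W\sqcup Y$ for some closed $(n+1)$-manifold $Y$. By Lemma \ref{generators} in the appendix, we may take $Y$ to be a circle manifold. Apply Lemma \ref{bordism} with $U=(X\times I)\sqcup Y$.
\end{proof}

We may therefore write $\kappa(X)$, for any closed circle manifold $X$ bordant to $M$.

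\begin{Definition}
Let $\O_n$ be the equivariant bordism group of closed oriented circle manifolds of dimension $n$. Let $A_n$ be its quotient by the relations
$$[Z,\rho_0]=[Z,\rho_1]$$
whenever $Z$ has a psc-metric invariant under both of the actions $\rho_0$ and $\rho_1$. Let $\epsilon:A_n\to\Omega_n^{SO}$ be the map which forgets the action.
\end{Definition}

The relations are preserved by products with closed manifolds, as one sees by shrinking $Z$. Hence $A=\bigoplus A_n$ is a module over $\Omega^{SO}_*$.

\begin{Proposition}\label{factor}
The path component $\kappa(X)$ depends only on the class of $X$ in $A_n$.
\end{Proposition}

\begin{proof}
Suppose that $X_0$ and $X_1$ have the same class. Taking disjoint unions of relations, we find $(Z,\rho_0,\rho_1)$ as in the definition such that $X_0$ is equivariantly cobordant to $X_1\sqcup(Z,\rho_0)\sqcup(-Z,\rho_1)$. Prepare this manifold by drilling only in $X_1$, and use on $\pm Z$ a psc-metric invariant under both actions. The same manifold and metric form a preparation of $X_1\sqcup(Z,\rho_1)\sqcup(-Z,\rho_1)$, which is equivariantly cobordant to $X_1$. Now apply Lemma \ref{bordism}.
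\end{proof}

\section{Reducing unitary circle manifolds to projective bundles}\label{projective}

Let $A^U\subset A$ be the subgroup generated by unitary circle manifolds. It is a module over the complex bordism ring $\Omega_*^U$. We will show that it is generated by $\C P^2$-bundles.

\subsection{The classes of projective bundles}
Let $E=E_0\oplus\cdots\oplus E_k$, with $k\geq1$, be a sum of non-zero complex vector bundles over a closed oriented manifold $B$. Let $\P(E)$ be the bundle of lines in $E$. The torus $T^{k+1}$ acts on $\P(E)$ by scalars on the summands. Suppose that a further circle acts, perhaps trivially, on $B$ and on each $E_j$. Choose invariant metrics and connections. The resulting submersion metric with small Fubini-Study fibres has positive scalar curvature and is invariant under $T^{k+1}\times S^1$.

It follows that all circle subgroups of $T^{k+1}\times S^1$ which make $\P(E)$ a circle manifold define the same class
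$$\{E_0,\dots,E_k\}\in A.$$
This class depends only on the bordism class of $(B;E_0,\dots,E_k)$. It is unchanged if we permute the summands, merge some of them (keeping at least two), or tensor them all with one line bundle. For two line bundles, $\P(L_0\oplus L_1)$ bounds a $3$-disk bundle equivariantly, so $\{L_0,L_1\}=0$.

\begin{Lemma}\label{join}
Let $\ell'$ and $\ell''$ be the tautological line bundles over $\P(E')$ and $\P(E'')$. Then
$$\{E',E''\}=\{\ell',E''\}+\{\ell'',E'\},$$
where the classes on the right are formed over the bases $\P(E')$ and $\P(E'')$.
\end{Lemma}

\begin{proof}
Let the circle act by scalars on $E'$. Then $\P(E'\oplus E'')=D'\cup D''$, where $D'$ and $D''$ are tubular neighbourhoods of the fixed sets $\P(E')$ and $\P(E'')$. The action on their common boundary is free. Let $\Delta$ be the associated disk bundle, oriented so that $\p\Delta=\p D'$.

The bundle $\P(\ell'\oplus E'')$ over $\P(E')$ is the blow-up of $\P(E'\oplus E'')$ along $\P(E'')$. It is therefore $D'\cup-\Delta$. Likewise, $\P(\ell''\oplus E')$ is $\Delta\cup D''$. Gluing the two copies of $\Delta$ to the ends of $\Delta\times I$ gives an equivariant cobordism from the disjoint union of these manifolds to $D'\cup D''$.
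\end{proof}

\subsection{Simplifying the fixed set}
Let $F$ be a fixed component of a closed unitary circle manifold. Then $F$ is stably complex, and its normal bundle is a sum $\nu=\bigoplus_{w\neq0}\nu_w$ of complex bundles of weight $w$. The {\em height} of $F$ is the largest $|w|$ with $\nu_w\neq0$. We call a component of height $m$ {\em reduced} if $\nu_m$ is a line bundle and all other weights lie strictly between $0$ and $m$.

\begin{Lemma}\label{reduce}
Every closed unitary circle manifold $X$ is equivariantly bordant to $X'\sqcup Z_1\sqcup\cdots\sqcup Z_r$, where $X'$ is a unitary circle manifold with only reduced fixed components, and the class of each $Z_i$ in $A$ has the form $\pm\{\C,E'\}$ over a stably complex base.
\end{Lemma}

\begin{proof}
Let $F$ be a fixed component of height $m$. Put
$$\nu^+=\bigoplus_{0<w<m}\nu_w,\qquad \nu^-=\bigoplus_{-m<w<0}\nu_w,\qquad \nu^{top}=\nu_m\oplus\overline{\nu_{-m}}.$$
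The bar denotes the conjugate bundle, so $\nu^{top}$ has weight $m$. Let $Y=\P(\C\oplus\nu^+)$ over $F$, with tautological bundle $\ell$. Let $Z=\P(E)$ over $Y$, with tautological bundle $\lambda$, where
$$E=\C\oplus(\ell^*\otimes\nu^{top})\oplus\overline{\nu^-}.$$
The circle acts on $Z$ through its action on $\nu$. There is an equivariant isomorphism
$$TZ\oplus\C^2\cong TF\oplus\big(\ell^*\otimes(\C\oplus\nu^+)\big)\oplus(\lambda^*\otimes E).$$
We give $Z$ the unitary structure obtained from this by conjugating the three summands $\lambda^*\otimes\C$, $\lambda^*\otimes\ell^*\otimes\overline{\nu_{-m}}$ and $\lambda^*\otimes\overline{\nu^-}$. This changes the orientation at most by a sign, so the class of $Z$ has the required form.

The fixed set of $Y$ consists of the section $\P(\C)=F$ and the manifolds $\P(\nu_i)$ with $0<i<m$. Over $\P(\nu_i)$, the weights of $E$ are $0$, $m-i$ and those of $\overline{\nu^-}$. All of them lie in $[0,m)$. The normal weights of $\P(\nu_i)$ in $Y$ also have absolute value less than $m$. So the fixed components of $Z$ over $\P(\nu_i)$ have height less than $m$.

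Over the section, $\ell$ is trivial and there are three kinds of fixed component.

(1) The component $\P(\C)$ is a copy of $F$ with normal bundle $\nu$. Its stable complex structure is opposite to that of $F$, because one trivial summand has been conjugated.

(2) The component $\P(\nu^{top})$ has as normal bundle the sum of $\nu^+$, a line bundle of weight $m$, and bundles of weights $m-|w|$ for $-m<w<0$. It is reduced.

(3) The components $\P(\overline{\nu_w})$, for $-m<w<0$, have height less than $m$.

Remove tubular neighbourhoods of $F$ from $X$ and of the component (1) from $Z$, and glue the boundaries. The result is a unitary circle manifold, equivariantly bordant to $X\sqcup Z$. In it, $F$ has been replaced by reduced components and components of smaller height. Apply this step to all non-reduced components, in decreasing order of height. The process terminates.
\end{proof}

\begin{Lemma}\label{bounds}
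A closed unitary circle manifold $X$ with only reduced fixed components bounds equivariantly.
\end{Lemma}

\begin{proof}
Let $m$ be the largest order of a finite isotropy group. Every fixed component has height at most $m$. Let $N$ be the union of those components of $X^{\Z/m}$ on which the action is non-trivial. The circle $S^1/(\Z/m)$ acts on $N$ freely away from its fixed set $F$. This fixed set is the union of the fixed components of $X$ of height $m$. It has codimension two in $N$, with normal weight $+m$.

The orbit space $K$ of $N$ is thus a compact manifold with boundary $F$. The complement of an open tube around $F$ is the circle bundle of a complex line bundle $\xi$ over $K$, on whose fibres $S^1$ acts with weight $m$. After smoothing corners,
$$N=\p N',\qquad N'=D(\xi).$$
Let $p:N'\to K$ be the projection. We claim that the normal bundle and the unitary structure of $N$ extend over $N'$.

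The normal bundle of $N$ in $X$ is a sum $\mu=\bigoplus_{0<j<m}\mu_j$, where $\Z/m$ acts on $\mu_j$ by $\chi^j$. Since the fixed components are reduced, $S^1$ acts on $\mu_j|_F$ with weight exactly $j$. So every isotropy group acts trivially on the fibres of $\mu_j\otimes\chi^{-j}$, and this bundle is pulled back from $K$. Hence $\mu$ extends to an equivariant complex bundle $\mu'$ over $N'$, whose weights along the zero section lie in $(0,m)$.

The unitary structure of $N$ is an invariant complex structure $J$ on
$$TN\oplus\R^{k+1}\cong p^*(TK\oplus\R^k\oplus\xi)|_N.$$
Along $F$, the structure $J$ preserves $\xi$ and agrees with its complex structure, because the normal weight is $+m$. After a homotopy, $J$ is pulled back from $F$ on the tube around $F$. On the rest of $N$ the action of $S^1/(\Z/m)$ is free. There $J$ is a section over $K$ of a bundle with fibre $O(2r+2)/U(r+1)$, where $2r=\dim K+k$. Structures which split off $\xi$ form a sub-bundle with fibre $O(2r)/U(r)$. The pair of fibres is $(2r-1)$-connected, and $k$ may be taken large. So $J$ is homotopic, relative to the tube, to a structure which splits off $\xi$. Such a structure is pulled back from $K$ and extends over $N'$. This proves the claim.

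Attach $D(\mu')$ to $X\times I$ along $D(\mu)$. This gives a unitary equivariant cobordism from $X$ to
$$X_1=(X\setminus\operatorname{int}D(\mu))\cup S(\mu').$$
Every isotropy group in $S(\mu')$ has order less than $m$. So the finite isotropy groups of $X_1$ have order less than $m$, and its fixed components are those of $X$ of height less than $m$. The lemma follows by induction on $m$. When $m=1$ we have $N=X$, and $X_1$ is empty.
\end{proof}

\begin{Proposition}\label{planes}
The group $A^U$ is generated by the classes $\{L_0,L_1,L_2\}$ of triples of line bundles over closed stably complex manifolds.
\end{Proposition}

\begin{proof}
By Lemmas \ref{reduce} and \ref{bounds}, it is generated by classes $\{\C,E'\}$ over stably complex bases. The map $\Omega^U_*(BU(1)^k)\to\Omega_*^U(BU(k))$ is onto, so we may take $E'$ to be a sum of line bundles. The generators then have the form $\{L_0,\dots,L_k\}$, and they vanish if $k=1$. If $k\geq3$, divide the summands into two groups of at least two each and apply Lemma \ref{join}. This expresses the class by classes with fewer line bundles, again over stably complex bases.
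\end{proof}

\section{Symmetry implies isotopy in the case of two unitary actions}\label{general}

\subsection{The indecomposable classes}
By Proposition \ref{planes}, $A^U$ vanishes in odd degrees and in degrees less than four. For $m\geq2$, let $Q_m$ be the part of degree $2m$ of $A^U/\Omega^U_{>0}A^U$. We use the following theorem of Lazard \cite{La}. Let $d_k$ be the greatest common divisor of the numbers $\binom ki$ for $0<i<k$, and put
$$C_k(u,v)=\frac{(u+v)^k-u^k-v^k}{d_k}.$$

\begin{Theorem}[Lazard]\label{lazard}
Let $C(u,v)$ be a homogeneous polynomial of degree $k\geq2$ with coefficients in an abelian group $Q$. Suppose that $C(u,v)=C(v,u)$ and
\begin{equation}\label{cocycle}
C(v,w)-C(u+v,w)+C(u,v+w)-C(u,v)=0.
\end{equation}
Then $C=qC_k$ for some $q\in Q$.
\end{Theorem}

\begin{Lemma}\label{cyclic}
The group $Q_m$ is cyclic, and it vanishes if $m+1$ is a power of $2$. It has a generator which lifts to a class $\eta_m\in A^U$ represented by a circle manifold with an invariant psc-metric. If $m$ is odd, $\eta_m$ may be chosen so that $2\eta_m=0$.
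\end{Lemma}

\begin{proof}
The class $\{L_0,L_1,L_2\}$ defines an $\Omega^U_*$-linear surjection $\Omega_*^U(BU(1)^3)\to A^U$. Dividing by $\Omega^U_{>0}$ gives a surjection $H_{2m-4}(BU(1)^3)\to Q_m$. We record it as a homogeneous polynomial $f(x,y,z)$ of degree $m-2$, with coefficients in $Q_m$. Thus, over any stably complex base $B$ of dimension $2m-4$,
$$\{L_0,L_1,L_2\}=\langle f(c_1L_0,c_1L_1,c_1L_2),[B]\rangle\quad\text{in }Q_m.$$
The coefficients of $f$ generate $Q_m$. They are the classes of the manifolds
$$Y_{ijk}=\P(L_0\oplus L_1\oplus L_2)\longrightarrow\C P^i\times\C P^j\times\C P^k,\qquad i+j+k=m-2,$$
where the line bundles are the three hyperplane bundles.

Complex conjugation of $Y_{ijk}$ carries a circle action $\rho$ on the fibres to $\rho^{-1}$. These two actions have the same invariant metrics, so they define the same class in $A$. If $m$ is odd, conjugation reverses orientation. Hence $2[Y_{ijk}]=0$ in $A$, and $2f=0$. This gives the last two assertions, once we know that $Q_m$ is cyclic: lift a generator to an integral combination of the $Y_{ijk}$.

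An identity between polynomials can be tested on products of projective spaces. Since the line bundles may be permuted, $f$ is symmetric. Since they may be tensored with a fourth line bundle,
\begin{equation}\label{translate}
f(x+s,y+s,z+s)=f(x,y,z).
\end{equation}

Now take four line bundles $L_a,L_b,L_c,L_d$, with Chern classes $a,b,c,d$. On $\P(L_c\oplus L_d)$, the Chern class $h$ of the tautological bundle satisfies $(h-c)(h-d)=0$ and integrates to $-1$ over the fibre. So a polynomial $\phi(h)$ integrates over the fibre to $-(\phi(c)-\phi(d))/(c-d)$. By Lemma \ref{join}, the class $\{L_a,L_b,L_c,L_d\}$ is obtained in $Q_m$ by evaluating $-R(a,b\,|\,c,d)$ on the base, where
\begin{equation}\label{R}
R(a,b\,|\,c,d)=\frac{f(a,b,c)-f(a,b,d)}{c-d}+\frac{f(a,c,d)-f(b,c,d)}{a-b}.
\end{equation}
The fractions are divided differences, and so are polynomials. The class does not depend on how the four line bundles are paired. Therefore
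\begin{equation}\label{pairings}
R(a,b\,|\,c,d)=R(a,c\,|\,b,d).
\end{equation}

Put
$$C(u,v)=-uv(u+v)\,f(u+v,v,0).$$
Lemma \ref{calculation} in the appendix shows that (\ref{translate}) and (\ref{pairings}) imply (\ref{cocycle}). Moreover, by (\ref{translate}), symmetry and homogeneity,
$$f(u+v,u,0)=f(0,-v,-u-v)=(-1)^mf(u+v,v,0).$$
As $2f=0$ for odd $m$, this gives $C(v,u)=C(u,v)$ in all cases. By Theorem \ref{lazard}, $C=qC_{m+1}$ for some $q\in Q_m$.

Multiplication by $uv(u+v)$ is injective on polynomials with coefficients in any abelian group. Applying this to $Q_m/\Z q$, we see that the coefficients of $f(u+v,v,0)$ are multiples of $q$. By (\ref{translate}), so are those of $f$. Thus $q$ generates $Q_m$.

Finally, suppose that $m+1$ is a power of $2$. Then $d_{m+1}=2$ and $C_{m+1}(u,-u)=-u^{m+1}$. But $C(u,-u)=0$ by definition, so $q=0$.
\end{proof}

\subsection{The unitary classes inject into oriented bordism}

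\begin{Theorem}\label{inject}
The map $\epsilon:A^U\to\Omega_*^{SO}$ is injective.
\end{Theorem}

\begin{proof}
Let $\Lambda$ be the image of $\Omega^U_*$ in $\Omega^{SO}_*$. The ring $\Omega_*^U$ acts on $A^U$ through $\Lambda$. Let $\mathcal I$ be the set of integers $m\geq2$ such that $m+1$ is not a power of $2$. By Lemma \ref{cyclic} and induction on the degree, the classes $\eta_m$ with $m\in\mathcal I$ generate $A^U$ as a $\Lambda$-module.

Put $y_m=\epsilon(\eta_m)$. By Lemma \ref{generators}, $\epsilon(A^U)=\Lambda_{>0}$. So the $y_m$ generate this ideal, and hence generate the ring $\Lambda$. We obtain a surjection
$$\pi:P=\Z[t_m:m\in\mathcal I]\big/(2t_m:m\text{ odd})\longrightarrow\Lambda,\qquad t_m\longmapsto y_m,$$
where $t_m$ has degree $2m$. We claim that $\pi$ is an isomorphism.

By Thom's theorem, $\Lambda\otimes\Q=\Omega_*^{SO}\otimes\Q$ is a polynomial ring on generators of degrees $4,8,12,\dots$, as is $P\otimes\Q$. So $\pi\otimes\Q$ is an isomorphism. By Milnor's theorem \cite{Mi}, the image of $\Lambda$ in the unoriented bordism ring is the subring of squares. This is a polynomial ring over $\Z/2$ on generators of degrees $2m$ for $m\in\mathcal I$, as is $P/2P$. So $P/2P$ maps isomorphically onto it. The group $P$ is a direct sum of copies of $\Z$ and $\Z/2$, and therefore embeds in $(P\otimes\Q)\times(P/2P)$. The claim follows.

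Each $\eta_m$ is represented by a circle manifold with an invariant psc-metric. The product of two such metrics is invariant under the action on either factor. Since the dimensions are even, this gives
$$y_l\,\eta_m=y_m\,\eta_l\quad\text{in }A.$$
Define $s:\Lambda_{>0}\to A^U$ on monomials by
$$s(y_{m_1}y_{m_2}\cdots y_{m_r})=y_{m_2}\cdots y_{m_r}\,\eta_{m_1}.$$
The previous identity shows that this does not depend on the order of the factors. If some $m_i$ is odd, we may put it first, and then twice the right side vanishes. So $s$ is well defined. It is $\Lambda$-linear and its image contains every $\eta_m$, so it is onto. Since $\epsilon\circ s$ is the identity, $\epsilon$ is injective on $A^U$.
\end{proof}

\subsection{The proof of the main theorem}

\

\noindent{\bf Theorem \ref{two}.} {\em Let $M$ be a closed simply connected non-spin manifold of dimension $n\geq6$. Let $g_0$ and $g_1$ be psc-metrics on $M$, each of which is invariant under some non-trivial unitary circle action. Then $g_0$ and $g_1$ are isotopic.}

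\begin{proof}
Orient $M$, and let $\rho_0,\rho_1$ be the two actions. The classes $[M,\rho_0]$ and $[M,\rho_1]$ lie in $A^U$, whichever orientations the stable complex structures induce. They have the same image under $\epsilon$, so they are equal by Theorem \ref{inject}. By Proposition \ref{factor}, $\kappa(M,\rho_0)=\kappa(M,\rho_1)$. Applying (\ref{kappag}) with $W=M\times I$ gives $\kappa(M,\rho_i)=[g_i]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
If the isometry group of a closed K\"ahler manifold is infinite, its identity component contains a circle, and this circle acts holomorphically. On a Sasakian manifold, the closure of the Reeb flow is a torus of isometries. It preserves the Reeb field and the complex structure on the contact distribution. In both cases there is a non-trivial unitary circle action by isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
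By Lemma \ref{generators}, some unitary circle manifold $X$ is oriented bordant to $M$. Put $\mathcal C(M)=\kappa(X)$. By Theorem \ref{inject} and Proposition \ref{factor}, this does not depend on $X$. For $X,g,W,f$ as in the statement, (\ref{kappag}) and Theorem \ref{frenck} give
$$[\bar g(g,f)|_M]=\S_W[g]=\mathcal C(M).$$
Such data exist: take a projective bundle representing the class of $X$, as in Proposition \ref{planes}, and a cobordism with an admissible Morse function. Reversing the orientations of $X$, $W$ and $M$ does not change the metric $\bar g(g,f)$. So $\mathcal C(M)$ does not depend on the orientation of $M$. A diffeomorphism of $M$ only changes the identification of $M$ with the outgoing end of $W$, and so it preserves $\mathcal C(M)$.
\end{proof}

\section{Appendix: Calculations from the bordism arguments}

\begin{Lemma}\label{calculation}
Let $f(x,y,z)$ be a symmetric polynomial with coefficients in an abelian group, and define $R$ by {\rm(\ref{R})}. If {\rm(\ref{translate})} and {\rm(\ref{pairings})} hold, then $C(u,v)=-uv(u+v)f(u+v,v,0)$ satisfies {\rm(\ref{cocycle})}.
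\end{Lemma}

\begin{proof}
Put $G(x,y,z)=(x-y)(y-z)(z-x)f(x,y,z)$. By (\ref{translate}), $G(x,y,z)=C(x-y,y-z)$. Write $f_{abc}$ for $f(a,b,c)$, and let $\delta=(a-b)(c-a)(c-d)(b-d)$. Then
\begin{equation*}
\begin{split}
\delta R(a,b\,|\,c,d)&=(a-b)(c-a)(b-d)(f_{abc}-f_{abd})+(c-a)(c-d)(b-d)(f_{acd}-f_{bcd}),\\
\delta R(a,c\,|\,b,d)&=(a-b)(c-a)(c-d)(f_{abc}-f_{acd})-(a-b)(c-d)(b-d)(f_{abd}-f_{bcd}).
\end{split}
\end{equation*}
In the difference of these expressions, the coefficients of $f_{abc}$, $f_{abd}$, $f_{acd}$, $f_{bcd}$ are
\begin{gather*}
(a-b)(b-c)(c-a),\qquad-(a-b)(b-d)(d-a),\\
(a-c)(c-d)(d-a),\qquad-(b-c)(c-d)(d-b).
\end{gather*}
So (\ref{pairings}) gives
$$G(a,b,c)-G(a,b,d)+G(a,c,d)-G(b,c,d)=0.$$
Setting $u=a-b$, $v=b-c$ and $w=c-d$ yields (\ref{cocycle}).
\end{proof}

The last lemma is known. We include a proof from the standard lists of generators.

\begin{Lemma}\label{generators}
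Every class of positive degree in $\Omega^U_*$ is represented by a unitary circle manifold. Every class of positive degree in $\Omega_*^{SO}$ is represented by a circle manifold.
\end{Lemma}

\begin{proof}
The ring $\Omega_*^U$ is generated by complex projective spaces and the Milnor hypersurfaces $\{\sum_{k\leq i}x_ky_k=0\}\subset\C P^i\times\C P^j$, where $1\leq i\leq j$; see \cite{St}. On such a hypersurface, $x_0\mapsto tx_0$, $y_0\mapsto t^{-1}y_0$ is a non-trivial holomorphic action. Letting the circle act on one factor of each product proves the first assertion.

The map from $\Omega_*^U$ to $\Omega_*^{SO}$ modulo torsion is onto \cite{St}, so it remains to treat torsion classes. Wall \cite{Wall} showed that these are sums of classes of the following kind. Start with a product of complex projective spaces, Dold manifolds $(S^a\times\C P^b)/(\Z/2)$, and at least one mapping torus of a Dold manifold. Here $b\geq2$, the group $\Z/2$ acts on $\C P^b$ by conjugation, and the monodromy is induced by a reflection of $S^a$. Multiply together the projections of the mapping tori to $S^1$, and take a fibre of the resulting map. A real rotation of two coordinates of $\C P^b$ commutes with conjugation and with the reflection. It therefore defines a circle action on this fibre, which is non-trivial on every component.
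\end{proof}

\end{document}
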